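\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{\bar\omega}

\title{Pointed Pseudo-Triangulations on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haas et al.\ proved that every planar Laman graph can be embedded as a pointed pseudo-triangulation, and asked whether a grid of polynomial size suffices. We show that it does, even when the faces and the outer face are prescribed. The reflex angles cannot be prescribed as well: some combinatorial pseudo-triangulations of Laman graphs need a grid of side $2^{\Omega(n)}$. The drawing is read off from a random walk, whose absorption probabilities give the abscissae of the vertices and whose traffic gives the slopes of the edges. The walk is built on a contraction hierarchy of logarithmic depth. Our exponent is very large, and we do not determine the best one.
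\end{abstract}

\section{Introduction}

This paper concerns the size of the coordinates needed to draw a planar minimally rigid graph with a reflex angle at every vertex. Such drawings exist by a theorem of Haas, Orden, Rote, Santos, B.~Servatius, H.~Servatius, Souvaine, Streinu and Whiteley \cite{haas}, who asked {\it whether they fit on a grid of size $O(n^k)\times O(n^k)$} \cite[Open Problem~2]{haas}. Our main result is a positive answer. We also show that the answer becomes negative for the strongest form of their theorem, in which the reflex angles are chosen in advance.

\head{Novelty.} The method of \cite{haas} gives a grid of side $2^{O(n)}$, and we know of no earlier subexponential bound valid for all planar Laman graphs. That method first selects the reflex angles and then computes coordinates. In ours the reflex angles are known only after the drawing is finished.

\head{Proof Techniques.} There are three ingredients. The {\it geometric} one recognizes a pointed pseudo-triangulation from the order of the edge slopes, and turns the drawing problem into a problem about a random walk. The {\it combinatorial} one reduces a plane Laman graph to a triangle in $O(\log n)$ rounds of face contractions. The {\it probabilistic} one uses these rounds to choose the transition probabilities of the walk.

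\head{Laman Graphs and Pseudo-Triangulations.} A graph on $n$ vertices is {\it sparse} if any $t\ge2$ of its vertices span at most $2t-3$ edges, and {\it Laman} if in addition it has $2n-3$ edges. A {\it plane graph} comes with a fixed topological embedding and outer face. By an {\it embedding} of it we mean a non-crossing straight-line drawing that respects both. An embedding is {\it pointed} if each vertex has an angle larger than $\pi$.

A {\it pseudo-triangle} is a simple polygon having three convex angles, its {\it corners}, and otherwise reflex ones. The corners cut its boundary into three {\it chains}. A {\it pseudo-triangulation} is an embedding that tiles a convex polygon by pseudo-triangles. The {\it grid of side $N$} is $\{0,\dots,N\}^2$.

\head{Historical Perspective.} Streinu \cite{streinu} showed that the graphs of pointed pseudo-triangulations are Laman, and \cite{haas} proved the converse for plane graphs. Orden, Santos, Servatius and Servatius \cite{osss} extended this to all generically rigid plane graphs by allowing non-pointed vertices. Cruickshank and Schulze \cite{cs} proved symmetric versions. These are existence theorems; see \cite{survey} for a survey. Both \cite{haas} and \cite{osss} use barycentric embeddings in the style of Tutte, whose resolution can be exponentially small \cite{df}.

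Without pointedness, a grid of side $O(n)$ suffices for plane graphs \cite{fpp,schnyder}, and side $O(n^2)$ suffices for strictly convex drawings of $3$-connected ones \cite{br}. Kobourov, Ueckerdt and Verbeek \cite{kuv} developed Schnyder-like structures for planar Laman graphs, which yield contact representations by L-shapes. The closest quantitative result we know is due to Pak and Wilson \cite{pw}. They draw a triangulation on a $4n^3\times8n^5$ grid so that every initial segment of a shedding order is strictly convex. This gives pointed embeddings of those Laman graphs that arise by keeping only the two outermost edges at each step.

Several of our tools have precedents. Edge directions in pseudo-triangulations were studied by Streinu \cite{parallel}. The correspondence between planar Markov chains and tilings is due to Kenyon \cite{kenyon} and Kenyon and Sheffield \cite{ks}. Fekete, Jord\'an and Whiteley \cite{fjw} proved that plane Laman graphs can be reduced by contracting triangular faces, and contractions of quadrilateral faces are used in \cite{ckps,cs}. We need linearly many contractions at once, as in Kirkpatrick's hierarchy for triangulations \cite{kirk}.

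\head{Main Result.}

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $k$ such that every plane Laman graph with $n\ge3$ vertices can be embedded as a pointed pseudo-triangulation on a grid of side $O(n^k)$.
\end{theorem}

The proof gives $k<10^6$, with no attempt at optimization. Any valid exponent is at least $3/2$. The theorem extends to all graphs that have a pointed embedding.

\begin{cor}\label{cor:sparse}
For a plane graph $G$ with $n\ge3$ vertices the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is sparse;
\item[(ii)] $G$ has a pointed embedding;
\item[(iii)] $G$ has a pointed embedding on the grid of Theorem~\ref{thm:main}.
\end{itemize}
\end{cor}

In contrast, once the reflex angles are prescribed, the side needed in the worst case is $2^{\Theta(n)}$ (Theorem~\ref{thm:cpt}).

\head{Organization.} Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:main} derives the Main Theorem from a statement about random walks. Section~\ref{sec:contract} constructs the hierarchy, and Section~\ref{sec:walk} uses it to prove that statement. Lower bounds are in Section~\ref{sec:lower}, and open problems in Section~\ref{sec:open}.

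\section{Preliminaries}\label{sec:prelim}

\head{Counts and Blocks.} Let $G$ be a Laman graph with vertex set $V$. For $U\subseteq V$, let $\delta(U)$ be $2|U|$ minus the number of edges spanned by $U$. Thus $\delta(U)=2$ if $|U|=1$, and $\delta(U)\ge3$ if $|U|\ge2$. If $t$ edges join $U\setminus U'$ to $U'\setminus U$, then
\begin{equation}\label{eq:submod}
\delta(U\cup U')=\delta(U)+\delta(U')-\delta(U\cap U')-t .
\end{equation}
A {\it block} is a set with $\delta(U)=3$. If two blocks share at least two vertices, then \eqref{eq:submod} shows that their union is a block and that $t=0$.

\head{Plane Laman Graphs.} A Laman graph with $n\ge3$ vertices is $2$-connected. If it is plane, its $n-1$ faces are therefore bounded by simple cycles, and their lengths satisfy
\begin{equation}\label{eq:faces}
\sum_f(|f|-4)=-2 .
\end{equation}
In particular at least two faces are triangles. An {\it angle} is an incident vertex--face pair $(u,f)$. We abbreviate counter-clockwise as ccw.

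\begin{lemma}[\cite{streinu}]\label{lem:pointed}
Every pointed embedding of a plane Laman graph with $n\ge3$ vertices is a pseudo-triangulation.
\end{lemma}

\begin{proof}
Of the $4n-6$ angles, $n$ are reflex and the other $3(n-2)$ are convex. Each of the $n-2$ inner faces has at least three convex angles. So each has exactly three, and the outer face has none.
\end{proof}

\head{Random Walks.} Consider a finite digraph with two sinks $a,b$, in which every vertex has a path to a sink. Each arc $e$ has a tail $e^-$, a head $e^+$ and a weight $\omega(e)>0$. The walk leaves a vertex along $e$ with probability $p(e)$ proportional to $\omega(e)$. For the walk started at $u$, let $X(u)$ be the probability of ending at $b$, and let $\Gamma(u,y)$ be the expected number of visits to $y$. Put $\Delta_e=X(e^+)-X(e^-)$. At every non-sink $y$,
\begin{equation}\label{eq:harm}
\sum_{e^-=y}\omega(e)\Delta_e=0 .
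\end{equation}
Differentiating this system gives
\begin{equation}\label{eq:deriv}
\omega(e)\,\frac{\partial X(u)}{\partial\omega(e)}=\Gamma(u,e^-)\,p(e)\,\Delta_e .
\end{equation}

We also use the following form of the matrix-tree theorem \cite{chaiken}. A {\it forest} is an acyclic choice of one outgoing arc at each non-sink, and its weight is the product of the weights of its arcs. If $Z$ is the total weight of all forests, then $Z\cdot X(u)$ is the total weight of those in which $u$ leads to $b$.

\section{Main Result: Drawings from Random Walks}\label{sec:main}

From here to the end of Section~\ref{sec:walk}, unless stated otherwise, $G$ is a plane Laman graph whose outer face is a triangle $abc$, in ccw order.

A {\it face matching} is a bijection $M$ from $V\setminus\{a,b\}$ to the inner faces such that each $v$ lies on $M(v)$. Its digraph has an arc from $v$ to every other vertex of $M(v)$. Given weights on these arcs, the {\it traffic} $K(e)=\Gamma(c,e^-)p(e)$ is the expected number of traversals of $e$ by the walk started at $c$.

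\begin{theorem}\label{thm:walk}
Let $C=2\cdot10^5$. There are a face matching, in whose digraph every vertex has a path to a sink, and positive weights such that $K(e)\ge n^{-C}$ for every arc $e$, and $|X(u)-X(v)|\ge n^{-C}$ for all vertices $u\ne v$.
\end{theorem}

This is proved in Section~\ref{sec:walk}. Two lemmas convert it into a drawing. Suppose that each edge $e$ of $G$ has a slope $s(e)$. If the angle $(u,f)$ leads from the edge $e$ to the edge $e'$ in the ccw rotation of the plane graph at $u$, its {\it slope jump} is $\kappa(u,f)=s(e')-s(e)$.

\begin{lemma}[The Slope Lemma]\label{lem:slope}
Let $M$ be a face matching. Place the vertices of $G$ in the plane so that adjacent vertices have different abscissae. Suppose that, at the angles of inner faces, $\kappa(u,f)<0$ when $f=M(u)$ and $\kappa(u,f)>0$ otherwise. Then the drawing is a pointed embedding of $G$.
\end{lemma}

\begin{proof}
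For an inner angle leading from $e$ to $e'$, let $\theta=\arctan s(e')-\arctan s(e)$, increased by $\pi$ if it is negative. Then $0<\theta<\pi$. There is exactly one negative jump around each inner vertex and around each inner face, so in both cases the $\theta$'s add up to $\pi$. In the drawing, the ccw angle from the segment $e$ to the segment $e'$ is either $\theta$ or $\theta+\pi$. Call it {\it small} or {\it big} accordingly.

The angles at an inner vertex add up to a multiple of $2\pi$, so at least one of them is big.

Now traverse an inner face in its ccw order, starting at any vertex. Its edge vectors can be written as $l_i(\cos\phi_i,\sin\phi_i)$ with $l_i\neq0$ and
\[
\phi_1>\phi_2>\dots>\phi_t>\phi_1-\pi ,
\]
and $l_i$ changes sign exactly at the small angles between the first and the last edge. The direction of travel turns by $\pi-\theta$ at a small angle and by $-\theta$ at a big one. The total turn is a multiple of $2\pi$, so the number of small angles is odd. If it were one, we could start at that angle. All $l_i$ would then have one sign, and the edge vectors would lie in an open half-plane, although their sum is zero. So there are at least three small angles.

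There are $4n-9=(n-3)+3(n-2)$ inner angles in total. Hence each inner vertex has exactly one big angle and angle sum $2\pi$, and each inner face has exactly three small angles.

These three angles cut the face boundary into three paths, each strictly monotone in some direction. Any two of the paths are consecutive, and we may start the traversal with them. Seen from their common endpoint, they lie in convex cones spanned by disjoint ranges of directions inside an interval of length less than $\pi$. So they meet only at that endpoint. The face is therefore drawn as a simple polygon. Its total turn is $2\pi$, so it is ccw.

Map each closed inner face homeomorphically onto its polygon, consistently along the edges. The number of polygons covering a generic point equals the winding number of the triangle $abc$ around it. It is thus one inside this triangle and zero outside. The map is a local homeomorphism away from the outer boundary, by the orientations and angle sums just found. Two points with the same image would then produce an open set that is covered twice, or one that is covered and lies outside the triangle. So the map is injective. The drawing is an embedding, and it is pointed.
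\end{proof}

\begin{lemma}[The Geometric Lemma]\label{lem:geom}
Suppose that a weighted face matching satisfies $K(e)\ge\varphi$ for all arcs and $|X(u)-X(v)|\ge\gamma$ for all $u\ne v$, where $0<\varphi,\gamma\le1/2$. Then $G$ has a pointed embedding on the grid of side $N=\lceil5/(\varphi\gamma^3)\rceil$.
\end{lemma}

\begin{proof}
We prescribe the slope jumps. In the face $f=M(v)$ put $\kappa(v,f)=-\Gamma(c,v)$, and $\kappa(u,f)=K(v,u)$ for $u\ne v$. In the outer face give $a,b,c$ the values $X(c)-1$, $-X(c)$ and $1$. These numbers add up to zero around every face. They also add up to zero around every vertex, because traffic is conserved except for one unit that enters at $c$ and is absorbed at $a$ and $b$.

The angles of $G$ are the edges of its medial graph, whose facial cycles run around the vertices and faces of $G$. Hence there are slopes $s(e)$ with these jumps and with $s(ab)=0$.

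Along the ccw boundary of an inner face $f$, summation by parts and \eqref{eq:harm} give
\[
\sum_{uv}s(uv)\bigl(X(v)-X(u)\bigr)=\sum_{u\in f}\kappa(u,f)X(u)=0 .
\]
So there are ordinates $Y(v)$, with $Y(a)=0$, for which every edge has the chosen slope. By Lemma~\ref{lem:slope}, $(X,Y)$ is a pointed embedding. Its outer vertices are $(0,0)$, $(1,0)$ and $(X(c),X(c)(1-X(c)))$, so it lies in the unit square.

It remains to round. Along the walk, $X$ is a martingale with values in $[0,1]$, whence $\sum_eK(e)\Delta_e^2\le1/4$. Every edge is joined to $ab$ by a path of inner angles, so every slope satisfies $|s|\le2\sum_eK(e)\le1/(2\gamma^2)$. Rounding the coordinates to the nearest multiples of $1/N$ changes a slope by at most
\[
\frac{1+|s|}{N\gamma/2}\le\frac{2}{N\gamma^3}<\frac\varphi2 .
\]
All inner jumps have absolute value at least $\varphi$. They keep their signs, and Lemma~\ref{lem:slope} applies again.
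\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given any plane Laman graph, surround it by a triangle, and join the three new vertices to three distinct outer vertices without crossings. The result is a plane Laman graph \cite[Lemma~3.3]{haas}. By Theorem~\ref{thm:walk} and Lemma~\ref{lem:geom} it has a pointed embedding on a grid of side $O(n^{4C})$. Delete the three new vertices and apply Lemma~\ref{lem:pointed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is in \cite{streinu}. Assume (i), and complete $G$ to a plane triangulation. A triangulation has a spanning Laman subgraph, and the sparse edge sets are the independent sets of a matroid. So $G$ extends to a plane Laman graph on the same vertices, to which Theorem~\ref{thm:main} applies.
\end{proof}

\section{Contracting Plane Laman Graphs}\label{sec:contract}

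Assume $n\ge4$. A {\it pair} of a face consists of two vertices of a triangular face, or of two opposite vertices of a quadrilateral face. To {\it contract} the face at this pair, identify the two vertices across the face and merge the boundary edges that become parallel. In a triangle, the edge joining the pair disappears. One vertex, two edges and one face are lost. The pair is {\it admissible} if the result is a simple Laman graph.

After an admissible contraction all faces are still bounded by simple cycles. So if an admissible pair lies on a second face, it is an edge of that face, and that face is not a triangle. Consequently no pair is admissible for two faces, and an admissible pair of an inner face contains an inner vertex.

\begin{lemma}\label{lem:quad}
Every quadrilateral face has an admissible pair.
\end{lemma}

\begin{proof}
Let the face be $uwvw'$. If $\{u,v\}$ is not admissible, counting edges after the contraction gives a set $U\supseteq\{u,v\}$ with
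\[
|U|\ge3,\qquad\delta(U)\le4-\eta,\qquad\text{where }\eta=|U\cap\{w,w'\}| .
\]
(If $uv$ is an edge, take $U=\{u,v,w\}$.) Suppose that $\{w,w'\}$ also fails, with corresponding $U'$ and $\eta'$. Then $\eta,\eta'\le1$. Both sets induce connected graphs, since a disconnected set with at least three vertices has $\delta\ge5$. The face supplies $(2-\eta)(2-\eta')$ edges between $U\setminus U'$ and $U'\setminus U$.

By planarity, every $u$--$v$ path meets every $w$--$w'$ path. So if $\eta=\eta'=0$, then $U\cap U'\ne\emptyset$, and \eqref{eq:submod} gives $\delta(U\cup U')\le4+4-2-4$.

Suppose that $\eta=1$ and $\eta'=0$, say $w\in U$. Then $U$ is a block, so it contains a $u$--$v$ path avoiding $w$. This path meets $U'$, so $|U\cap U'|\ge2$ and $\delta(U\cup U')\le3+4-3-2$. The case $\eta=0$, $\eta'=1$ is symmetric.

If $\eta=\eta'=1$, then $|U\cap U'|\ge2$ and $\delta(U\cup U')\le3+3-3-1$. Each case contradicts $\delta(U\cup U')\ge3$.
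\end{proof}

\begin{lemma}\label{lem:tri}
More than half of the triangular faces, the outer one included, have an admissible pair.
\end{lemma}

\begin{proof}
In this proof a {\it triangle} is a triangular face, identified with its vertex set. The {\it wing} of the triangle $f=uvw$ at $uv$ is the largest block that contains $u,v$ but not $w$. Counting edges shows that $\{u,v\}$ is admissible exactly when this wing is $\{u,v\}$. Call $f$ {\it bad} if it has no admissible pair, and {\it good} otherwise. A wing $W$ of $f$ has the following property.

\smallskip
$(*)$ {\it If a block $U$ shares two vertices with $W$, then $U\subseteq W$ or $f\subseteq U$.}
\smallskip

\noindent Indeed, if $w\notin U$, then $U\subseteq W$ by maximality. If $w\in U$, then $u,v\in U$, because no edge joins $U\setminus W$ to $W\setminus U$. In particular, two wings of $f$ share just one vertex. For each bad triangle, declare one wing of maximum size {\it large} and the other two {\it small}. We need three facts.

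\smallskip
(a) {\it Each wing $W$ of a bad triangle contains a triangle.} Let $I$ be the set of vertices inside a face of the plane Laman graph $G[W]$. By sparsity, at most $2|I|$ edges are incident to $I$. Summing over all faces forces equality, so $W\cup I$ is a block. By maximality, $I$ is empty unless it contains $w$. Thus all faces of $G[W]$ but one are faces of $G$. Now apply \eqref{eq:faces} to $G[W]$.

\smallskip
(b) {\it If wings $W,W'$ of distinct triangles $f,f'$ share two vertices, then $f\subseteq W'$ or $f'\subseteq W$.} If the first fails, then $W'\subseteq W$ by $(*)$. So the block $f'$ shares two vertices with $W$, and $(*)$ gives the second.

\smallskip
(c) {\it If $W,W'$ are small wings of bad triangles $f,f'$, and $f'\subseteq W$, then $W'\subseteq W$.} Otherwise $f\subseteq W'$ by $(*)$. The large wing $L$ of $f$ then shares two vertices with $W'$, and it does not contain $f'$, because $|L\cap W|=1$. By $(*)$ it lies in $W'$, properly since $f\not\subseteq L$. So $|W|\le|L|<|W'|$. The situation is symmetric, so also $|W'|<|W|$, a contradiction.

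\smallskip
By (c), the relation ``$f'$ lies in a small wing of $f$'' is a strict partial order on the bad triangles. Let $U$ be a small wing or all of $V$. We show by induction on $|U|$ that $U$ contains more good triangles than bad ones. If it contains no bad one, use (a) or \eqref{eq:faces}. Otherwise let $r\ge1$ be the number of maximal elements among the bad triangles in $U$. Their $2r$ small wings are proper subsets of $U$ by (c), and contain all the other bad triangles in $U$. By (b), no triangle lies in two of these wings. So the surplus of good triangles in $U$ is at least $2r-r>0$.
\end{proof}

Let $G$ have $f_3$ triangular and $f_4$ quadrilateral faces. By \eqref{eq:faces} it has at most $f_3-2$ others, so $2f_3+f_4\ge n+1$. By the two lemmas, {\it at least $(f_3+1)/2+f_4-1\ge(n-1)/4$ inner faces have an admissible pair.}

\begin{lemma}[The Combinatorial Lemma]\label{lem:round}
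One can contract at least $n/1000$ inner triangular or quadrilateral faces of $G$ simultaneously, obtaining a plane Laman graph with outer triangle $abc$, so that:
\begin{itemize}
\item[(i)] the contracted pairs form a forest of stars on $V$, where single vertices count as stars;
\item[(ii)] each contracted face has a vertex outside the star containing its pair;
\item[(iii)] each vertex lies on a face that is not contracted;
\item[(iv)] each face that is not contracted has at most three vertices in any one star.
\end{itemize}
\end{lemma}

\begin{proof}
We choose faces $f_1,f_2,\dots$ one at a time. We contract $f_i$ at a pair $\{u_i,v_i\}$ that is admissible in the current graph, and call the merged vertex $v_i$. We maintain that $u_i$ is an inner vertex, that no two chosen faces share an edge of $G$, and that $u_i$ lies on no chosen face except $f_i$. For $n\le1000$ a single contraction suffices, so let $n>1000$.

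Suppose that $t<n/1000$ faces have been chosen, and that every $u_i$ has degree at most $96$ in $G$. {\it Mark} $a,b,c$, the vertices of degree more than $96$ in $G$, and the remaining vertices of $f_1,\dots,f_t$. At most $n/24+3+3t$ vertices are marked. {\it Exclude} the faces that, in $G$, contain some $u_i$ or share an edge with some $f_i$. At most $98t$ faces are excluded, and the others still have their original boundaries.

In the current graph, take one admissible pair from each inner face that has one. These pairs form a simple planar graph, so at most $3(n/24+3+3t)$ of them have both ends marked. Since
\[
\frac{n-t-1}4>98t+\frac n8+9+9t ,
\]
some face that is not excluded has an admissible pair with an unmarked vertex. Take these as $f_{t+1}$ and $u_{t+1}$.

No vertex of $f_i$ other than $u_i$ is ever absorbed, which gives (i) and (ii). The faces across the edges of $f_i$ are not contracted, which gives (iii). The boundary of an uncontracted face stays simple, and the only edges that it loses are of the form $u_iv_i$. Its vertices in one star therefore form a path of that star, which gives (iv).
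\end{proof}

\section{Choosing the Random Walk}\label{sec:walk}

This section proves Theorem~\ref{thm:walk}. Each inner vertex will have one main arc, which the walk almost always follows, and some side arcs. The side arcs must be light enough not to drain long paths of main arcs. They must also be heavy enough to carry traffic everywhere and to separate the values of $X$.

\subsection{Clusters, routes and weights}

Iterate Lemma~\ref{lem:round} to obtain graphs $G=G_J,G_{J-1},\dots,G_0$, where $G_0$ is the triangle $abc$ and $J\le1000\ln n$. A {\it $j$-cluster} is the set of vertices of $G$ merged into one vertex of $G_j$. An inner face has {\it level} $j$ if it is contracted between $G_j$ and $G_{j-1}$. The inner face $f_0$ of $G_0$ has level $0$. A face of level at most $j$ is a face of $G_j$, and its vertices there are the $j$-clusters that it meets.

\head{The matching.} The contracted pair of a face $f$ of level $j\ge1$ consists of two $j$-clusters. Pick a vertex of $f$ in each, and join the two by a {\it link}. The links of the faces of level greater than $j$ form a spanning tree on each $j$-cluster. In particular, all the links form three trees, which we direct towards $a$, $b$ and $c$.

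Each inner vertex $y$ now has one outgoing link $(y,m(y))$. Let $M(y)$ be the face of that link, and put $M(c)=f_0$. This is a face matching. The links are its {\it main arcs}, and all other arcs are {\it side arcs}.

Let $\lambda(y)$ be the level of $M(y)$, with $\lambda(a)=\lambda(b)=0$, and let $V_j=\{y:\lambda(y)\le j\}$. Each $j$-cluster contains exactly one vertex of $V_j$, its {\it root}. The {\it route} from $u$ is the path $u,m(u),m(m(u)),\dots$ Its first vertex in $V_j$ is the root $r_j(u)$ of the $j$-cluster of $u$. Let $R_j(u)$ be the set of vertices of the route that come before $r_j(u)$.

\head{Levels of arcs.} For an inner vertex $y$, Lemma~\ref{lem:round}(ii) provides a vertex $z(y)$ of $M(y)$ outside the $(\lambda(y)-1)$-cluster of $y$. List the vertices of $M(y)$ starting with $y,m(y),z(y)$, and list those of $f_0$ starting with $c$. The {\it level} $\lambda(e)$ of an arc $e=(y,u)$ is the least $j\ge\lambda(y)$ for which the $j$-cluster of $u$ contains no vertex listed before $u$.

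For a side arc $e$ with tail $y\ne c$, let $k(e)$ be the largest $k<\lambda(y)$ such that both ends of $e$ lie in one $k$-cluster. Put $k(e)=-1$ if there is none. We use the following properties.

\begin{itemize}
\item[(H1)] A route has at most three vertices of $V_j$ in any $(j-1)$-cluster. Hence $|R_i(u)\cap V_{i+s}|\le3^s$.
\item[(H2)] At most $4\cdot3^s$ arcs leaving $y$ have level at most $\lambda(y)+s$.
\item[(H3)] For inner $y$, the arcs to $m(y)$ and $z(y)$ have level $\lambda(y)$, and $k(y,z(y))\le\lambda(y)-2$. Exactly two arcs of level $0$ leave $c$. They enter the $0$-clusters of $a$ and $b$.
\item[(H4)] If $\lambda(y)=j\ge1$, there is an arc $e$ with $\lambda(e^-)<j$, $\lambda(e)\le j$ and $r_j(e^+)=y$.
\end{itemize}

Here (H1) and (H2) follow from parts (i) and (iv) of Lemma~\ref{lem:round}, and (H3) from the definitions. For (H4), part (iii) gives an inner face of level less than $j$ that meets the $j$-cluster of $y$. Take the arc to the first vertex of this face listed in that cluster. By (H3), every vertex has a path to a sink.

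Call a vertex {\it $i$-anchored} if it belongs to $V_i$ or is the head of an arc of level at most $i$.

\head{Runs.} Let $i\ge0$. An {\it $i$-run from $u$} is a non-empty sequence of side arcs $e_1,\dots,e_r$ such that, with $k_0=i$, $u_0=u$, $k_s=k(e_s)$ and $u_s=e_s^+$,
\[
k_{s-1}\ge i\quad\text{and}\quad e_s^-\in R_{k_{s-1}}(u_{s-1})\qquad(1\le s\le r).
\]
Its {\it cost} $\sigma$ and {\it length} $L$ are
\[
\sigma=\sum_{s=1}^{r-1}\bigl(\lambda(e_s)-k_s\bigr),\qquad
L=\sum_{s=1}^{r}\bigl(\lambda(e_s)-k_{s-1}\bigr)=\sigma+\lambda(e_r)-i .
\]
All the summands are positive integers. By (H1) and (H2), at most $4t\,3^t\le12^t$ arcs of level $k+t$ have their tail in a given set $R_k(v)$. Summing over the compositions of $L$ shows that
\begin{equation}\label{eq:runs}
\text{there are at most $24^L$ $i$-runs of length $L$ from any vertex.}
\end{equation}

A vertex $y$ is {\it $i$-exposed} if some $i$-run from an $i$-anchored vertex has cost at most $\lambda(y)-i$ and ends with an arc leaving $y$. For inner $y$, let $q(y)$ be the least $i$ for which $y$ is $i$-exposed, or $\lambda(y)-1$ if there is none. In either case $0\le q(y)<\lambda(y)$.

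\head{The weights.} Put $D=2^{60}$ and $\eps=1/500$. The {\it nominal weight} of an arc is
\[
\bw(e)=\begin{cases}
1&\text{if $e$ is a main arc,}\\
D^{-\lambda(e)}&\text{if }e^-=c,\\
D^{-\lambda(e)+\max\{k(e),\,q(e^-)\}}&\text{otherwise.}
\end{cases}
\]
Main arcs get weight $\omega(e)=1$. Each side arc gets a weight $\omega(e)\in[\bw(e)/2,\bw(e)]$. Until Section~\ref{sec:gaps} these weights are arbitrary.

A side arc of level $\lambda(y)+s$ at an inner vertex $y$ has $\bw\le D^{-s-1}$. So (H2) and (H3) show that main arcs have probability at least $0.99$, and that $p(e)\ge\bw(e)/6$ for all arcs. Also $p(e)\le\bw(e)$ if $e^-\ne c$. For a sequence of arcs, $W$ denotes the product of their nominal weights.

\subsection{Every arc carries traffic}

A side arc $e$ at an inner vertex is {\it $i$-tame} if $k(e)\ge\max\{i,q(e^-)\}$, and {\it $i$-wild} otherwise. The {\it $i$-transit} from $u$ is the walk from $u$, stopped as soon as it has traversed an $i$-wild arc or is at $r_i(u)$. An $i$-run is {\it terminal} if its last arc, and no other, is $i$-wild.

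\begin{lemma}[The Transit Lemma]\label{lem:transit}
Let $u$ be $i$-anchored. The probability that the $i$-transit from $u$ ends with a given $i$-wild arc is at most the sum of $W$ over the terminal $i$-runs from $u$ that end with this arc. Moreover, summing over all terminal $i$-runs $e_1,\dots,e_r$ from $u$,
\begin{equation}\label{eq:terminal}
\sum W^{1/2}\,2^{\lambda(e_r)-i}\le\eps .
\end{equation}
In particular, the walk from $u$ visits $r_i(u)$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Let $B$ be the $i$-cluster of $u$. For a non-root $y\in B$, let $T(y)<\infty$ be the expected number of traversals of the main arc of $y$ during the transit. A side arc $e$ at $y$ is then traversed $\omega(e)T(y)$ times on average.

Let $U_y$ be the set of vertices whose route contains $y$. The main arc of $y$ leaves $U_y$, and no main arc enters $U_y$. If a tame arc $e$ enters $U_y$, then $y\in R_{k(e)}(e^+)$, because the routes from its two ends agree from $r_{k(e)}(e^+)$ on. Comparing exits from $U_y$ with entries gives
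\[
T(y)\le\mathbf 1[y\in R_i(u)]+\sum_{\substack{e\text{ tame}\\ y\in R_{k(e)}(e^+)}}\bw(e)\,T(e^-),
\]
where the tails range over the non-roots of $B$. Substitute this inequality into itself repeatedly. The terms produced correspond to $i$-runs of tame arcs. Such a run has $W=D^{-L+k_r-i}\le D^{J-L}$ and $L\ge r$, so by \eqref{eq:runs} the remainder tends to zero. This proves the first assertion.

Consider a terminal run from $u$, and let $y=e_r^-$. Its tame arcs contribute $D^{-\sigma}$ to $W$. If $q(y)\le i$, then $k(e_r)<i$, so $\bw(e_r)\le D^{-\lambda(e_r)+i}$ and $W\le D^{-L}$. If $q(y)>i$, then $y$ is not $i$-exposed, so $\sigma>\lambda(y)-i$. In that case
\[
L\le2\sigma+\lambda(e_r)-\lambda(y)\qquad\text{and}\qquad W\le D^{-\sigma-\lambda(e_r)+\lambda(y)} .
\]
Thus $W\le D^{-L/2}$ in both cases. By \eqref{eq:runs}, the sum in \eqref{eq:terminal} is at most $\sum_{L\ge1}(48D^{-1/4})^L<\eps$.
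\end{proof}

\begin{lemma}\label{lem:route}
If $u$ is $j$-anchored and $y\in R_k(u)\cap V_j$, then the walk from $u$ visits $y$ with probability at least $2^{-(j-k)}$.
\end{lemma}

\begin{proof}
Note that $j>k$. A {\it hop} leads from an inner vertex $v\in V_h$ to $r_h(m(v))$, for some $h$. By Lemma~\ref{lem:transit}, the walk completes a given hop with probability at least $0.98$.

We claim that at most $4(j-k)$ hops lead from any vertex of $R_k(u)\cap V_j$ to any later one. If the section of the route between them, ends included, avoids $V_{j-1}$, then two hops suffice by (H1). This is always the case when $j=k+1$. Otherwise at most two hops lead to the first vertex of $V_{j-1}$ on the section, and at most two lead from the last such vertex to the end. In between we use induction on $j$.

The walk from $u$ visits $r_j(u)$ with probability at least $0.98$. So it visits $y$ with probability at least $0.98^{1+4(j-k)}\ge2^{-(j-k)}$.
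\end{proof}

\begin{lemma}[The Traffic Lemma]\label{lem:traffic}
Every arc satisfies $K(e)\ge D^{-3J}/6$.
\end{lemma}

\begin{proof}
Let $H(\cdot)$ be the probability that the walk from $c$ uses a given vertex or arc. Since $K(e)\ge H(e)$, it suffices to prove
\[
H(e)\ge\tfrac16D^{-2\lambda(e^-)-\lambda(e)} .
\]
We use induction on $j=\lambda(y)$, where $y=e^-$. For $y=c$ the bound is just $p(e)\ge\bw(e)/6$. Let $j\ge1$ and $i=q(y)$. By induction, all arcs of level at most $i$ have $H\ge D^{-3i}/6$. We claim that
\begin{equation}\label{eq:Hy}
H(y)\ge\tfrac16D^{-3i}(48D)^{-(j-i)} .
\end{equation}

If $y$ is not $i$-exposed, then $i=j-1$. The arc given by (H4) has $H\ge D^{-3i-1}/6$, and Lemma~\ref{lem:transit} yields \eqref{eq:Hy}.

Otherwise there is an $i$-run $e_1,\dots,e_r$ with $e_r^-=y$ and cost $\sigma\le j-i$, starting at the head of an arc $e_0$ of level at most $i$. Let the walk follow this run. The probabilities of $e_1,\dots,e_{r-1}$ have product at least $(6D)^{-\sigma}$. By Lemma~\ref{lem:route}, the walk gets from $e_{s-1}^+$ to $e_s^-$ with probability at least $2^{-t_s}$, where
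\[
t_s=\max\{\lambda(e_{s-1}),\lambda(e_s^-)\}-k_{s-1} .
\]
We have $\sum_st_s\le\sigma+(\sigma+j-i)\le3(j-i)$, and \eqref{eq:Hy} follows.

Finally, multiply \eqref{eq:Hy} by $p(e)\ge D^{-\lambda(e)+i}/6$ and use $D\ge288$.
\end{proof}

\subsection{Separating the abscissae}\label{sec:gaps}

A difference $X(u)-X(v)$ may be small through cancellation. To avoid this we choose the weights of the side arcs at random, independently and uniformly in their intervals. The symbol $\E$ refers to this choice. We first show that the walk usually leaves a cluster through its root or through one of a few fairly heavy arcs.

\begin{lemma}[The Exit Lemma]\label{lem:exit}
Let $i\le j$, let $u$ be $j$-anchored, and let $B$ be its $i$-cluster, with root $\rho$. There is a set $\mathcal S(u)$ of side arcs from $B\setminus\{\rho\}$ to $V\setminus B$, not depending on the random weights, such that:
\begin{itemize}
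\item[(i)] all arcs of $\mathcal S(u)$ have level less than $j$;
\item[(ii)] at most $4^t/10$ of them have level $j-t$, and these have $\bw\ge4^{-t}$;
\item[(iii)] for every choice of weights, the probability that the walk from $u$ first leaves $B$ before visiting $\rho$, and does so by an arc outside $\mathcal S(u)$, is at most $1/10$.
\end{itemize}
\end{lemma}

\begin{proof}
Stop the walk when it visits $\rho$ or leaves $B$, and cut it into stages. A stage has a level $h\ge i$ and starts at an $h$-anchored vertex. The first stage has level $j$. A stage consists of the $h$-transit, followed by one more arc if the transit did not end with a wild arc. If $e$ is the last arc of a stage, the next stage starts at $e^+$ and has level $\lambda(e)>i$. An arc by which the stopped walk leaves $B$ is a side arc, and it is the last arc of a stage.

A {\it record} specifies, for each of a number of successive stages, either a terminal run or an arc leaving the root at which the transit ends. Let $W$ be the product of $\bw$ over all the arcs specified. By Lemma~\ref{lem:transit} and the Markov property, the probability of leaving $B$ by $e$ is at most the sum of $W$ over the records ending with $e$. Give such a record the {\it score} $W^{1/2}2^{\lambda(e)-j}$. This is a product with one factor $W^{1/2}2^{\text{(change of level)}}$ for each stage.

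For a given stage, consider the choices that end with a side arc. By \eqref{eq:terminal} and (H2), their factors add up to at most
\[
\eps+\sum_{s\ge0}4\cdot3^sD^{-(s+1)/2}2^s\le2\eps .
\]
At most one choice ends with a main arc. It has weight $1$ and does not raise the level. By (H1), three such stages in succession lower the level. So, from any given stage, the factors of all strings of such stages add up to at most $3\sum_{s\ge0}2^{-s}=6$, the empty string included. Hence the records that end with a side arc have total score at most $\sum_{s\ge1}(12\eps)^s<1/10$.

Call a record {\it heavy} if it ends with an arc leaving $B$, say of level $j-t$, and has $W\ge4^{-t}$. Let $\mathcal S(u)$ consist of the last arcs of the heavy records. A heavy record has $t\ge1$, because $W<1$, and its score is at least $4^{-t}$. This gives (i) and (ii). For every other record ending with an arc that leaves $B$, the weight $W$ is at most the score. This gives (iii).
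\end{proof}

\begin{lemma}\label{lem:one}
Fix vertices $u,v$, and put $F=X(u)-X(v)$ and $d(y)=\Gamma(u,y)-\Gamma(v,y)$. For every side arc $e$ and every $\beta>0$,
\[
\E\bigl[\,|F|^{-1/2}\,\mathbf 1[\,|d(e^-)|\ge\beta\,]\,\bigr]\le30\,\bigl(\beta\,\bw(e)\bigr)^{-1/2}\,\E|\Delta_e|^{-1/2}.
\]
\end{lemma}

\begin{proof}
Fix all other weights and write $\omega(e)=\tau\bw(e)$, where $\tau\in[1/2,1]$. In the matrix-tree formula, $Z$ is affine in $\tau$ with non-negative coefficients, so it varies by a factor of at most $2$. The product $ZF$ is also affine, so $F'$ is a constant divided by $Z^2$. The product $Z\Delta_e$ is constant, because in a forest containing $e$ both ends of $e$ lead to the same sink. We may assume that this constant is not zero.

Suppose that $|d(e^-)|\ge\beta$ at some $\tau_0$, as otherwise there is nothing to prove. By \eqref{eq:deriv}, $F'$ has constant sign and satisfies
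\[
|F'|\ge\zeta:=\beta\,\bw(e)\,|\Delta_e(\tau_0)|/24
\]
on the whole interval. Hence $|F(\tau)|\ge\zeta|\tau-\tau_1|$ for some $\tau_1\in[1/2,1]$, and the mean of $|F|^{-1/2}$ is at most $4\zeta^{-1/2}$. Now use $|\Delta_e(\tau_0)|\ge|\Delta_e(\tau)|/2$ and $4\sqrt{48}<30$, and average over the other weights.
\end{proof}

\begin{lemma}[The Separation Lemma]\label{lem:gaps}
For all $u\ne v$ we have $\E|X(u)-X(v)|^{-1/2}\le1600\,D^{2J}$.
\end{lemma}

\begin{proof}
Put $A_j=4D^{2j}$. We prove the following two statements for $0\le i\le j\le J$. The lemma is $(Q_{J,J})$.

\begin{itemize}
\item[$(P_j)$] Every $y\in V_j\setminus\{a,b\}$ is the tail of a side arc $e$ with $\bw(e)^{-1/2}\,\E|\Delta_e|^{-1/2}\le A_j$.
\item[$(Q_{i,j})$] If $u,v$ are $j$-anchored and lie in different $i$-clusters, then $\E|X(u)-X(v)|^{-1/2}\le400^{j-i+1}A_i$.
\end{itemize}

{\it $(P_0)$ holds.} By Lemma~\ref{lem:transit}, the heads of the two arcs of level $0$ have $X\le\eps$ and $X\ge1-\eps$. So $X(c)\ge(1-\eps)/6$, and the first arc has $|\Delta_e|\ge1/7$.

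\smallskip
{\it $(P_i)$ implies $(Q_{i,j})$ for all $j\ge i$.} We use induction on $j$, with $F$ and $d$ as in Lemma~\ref{lem:one}. Let $\mathcal S=\mathcal S(u)\cup\mathcal S(v)$ be given by Lemma~\ref{lem:exit}. Let $S$ consist of $a$, $b$, $r_i(u)$, $r_i(v)$ and the tails of the arcs in $\mathcal S$. Let $\mu$ be the difference between the distributions of the first vertex of $S$ visited from $u$ and from $v$. Each of the two walks first meets $S$ in its own $i$-cluster with probability at least $0.9$. So $\|\mu\|_1\ge1.6$.

For a non-sink $y\in S$, let $P(y,y')$ be the probability that the next visit to $S$ after $y$ is at $y'$. Counting visits gives
\[
d(y')=\mu(y')+\sum_{y\in S\setminus\{a,b\}}d(y)P(y,y')\qquad(y'\in S),
\]
where $d(b)=F$ and $d(a)=-F$. Therefore
\[
|F|+\sum_{y\in S\setminus\{a,b\}}|d(y)|\ge\tfrac12\|\mu\|_1\ge\tfrac45 .
\]
Since $\sum_{t\ge1}(4^t/5)\,8^{-t}=1/5$, for every choice of weights one of the following holds:
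\begin{itemize}
\item $|F|\ge1/5$;
\item $|d(y)|\ge1/5$ for a non-sink $y\in\{r_i(u),r_i(v)\}$;
\item $|d(e^-)|\ge8^{-t}$ for some $t\geq 1$ and some $e\in\mathcal S$ of level $j-t$.
\end{itemize}
In the second case apply Lemma~\ref{lem:one} to the arc given by $(P_i)$. In the third case apply it to $e$. The ends of $e$ are $(j-t)$-anchored and lie in different $i$-clusters, and $i<j-t<j$, so $(Q_{i,j-t})$ bounds $\E|\Delta_e|^{-1/2}$. Altogether,
\begin{align*}
\E|F|^{-1/2}&\le\sqrt5+60\sqrt5\,A_i+\sum_{t\ge1}\frac{4^t}5\cdot30\cdot32^{t/2}\cdot400^{j-t-i+1}A_i\\
&\le137A_i+0.4\cdot400^{j-i+1}A_i\ \le\ 400^{j-i+1}A_i .
\end{align*}

{\it For $j\ge1$, $(P_{j-1})$ and the statements $(Q_{i,j})$ with $i<j$ imply $(P_j)$.} Let $\lambda(y)=j$, $e=(y,z(y))$ and $i=k(e)+1$. By (H3), $i<j$, and the ends of $e$ are $j$-anchored and lie in different $i$-clusters. Also $\bw(e)\ge D^{-(j-i+1)}$. Hence
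\[
\bw(e)^{-1/2}\,\E|\Delta_e|^{-1/2}\le\bigl(400\sqrt D\bigr)^{j-i+1}A_i\le D^{2(j-i)}A_i=A_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Sum Lemma~\ref{lem:gaps} over all pairs of vertices. For some choice of weights the sum is at most its expectation, and then
\[
|X(u)-X(v)|\ge(800\,n^2D^{2J})^{-2}\qquad\text{for all }u\ne v .
\]
Lemma~\ref{lem:traffic} holds for this choice too. Since $D^J\le n^{41600}$, both bounds exceed $n^{-C}$.
\end{proof}

\head{Algorithmic analysis.} The hierarchy needs polynomially many tests of the Laman condition, and the numbers $q(y)$ come from shortest path computations. The values $X$ and $K$ solve linear systems. By Markov's inequality, random weights achieve a quarter of the above separation with probability at least $1/2$. So a drawing can be found in expected polynomial time on a real RAM with uniform random numbers.

\section{Lower Bounds}\label{sec:lower}

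A triangulated $n$-gon is a plane Laman graph. In each of its pointed embeddings the outer cycle is strictly convex, by the proof of Lemma~\ref{lem:pointed}. A strictly convex lattice $n$-gon has area $\Omega(n^3)$ \cite{andrews}. So the exponent in Theorem~\ref{thm:main} is at least $3/2$.

A {\it pointed combinatorial pseudo-triangulation} labels one angle at each vertex as big, so that all outer angles are big and each inner face has exactly three other angles. Every such labeling of a plane Laman graph is realized by an embedding whose reflex angles are the big ones \cite[Theorem~5.1]{haas}. This theorem has no polynomial version.

\begin{theorem}\label{thm:cpt}
For every odd $n\ge7$ there is a pointed combinatorial pseudo-triangulation of a plane Laman graph with $n$ vertices whose realizations need a grid of side at least $2^{n/10-1}$. Side $2^{O(n)}$ suffices for all such labelings.
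\end{theorem}

\begin{proof}
The upper bound is implicit in \cite[Section~5]{haas}. There the outer vertices are put in convex position, say on a parabola, and each inner vertex at the centroid of three other vertices. The resulting integer linear system is non-singular, and its determinant has absolute value at most $12^{n/2}$ by Hadamard's inequality. Scale by this determinant.

For the lower bound let $n=2m-1$. Start with a cycle made of the paths $z_0z_1z_3z_5\dots$ and $z_0z_2z_4\dots$ and the edge $z_{m-1}z_m$. Outside it add the edges $z_0z_i$ for $3\le i\le m$, so that the outer face is $z_0z_{m-1}z_m$. This graph is a fan, hence Laman. Inside the cycle add vertices $t_1,\dots,t_{m-2}$ of degree two, joining $t_i$ to $z_i$ and $z_{i+1}$. The graph remains plane and Laman. Its non-triangular faces are
\[
F_1=z_0z_1t_1z_2,\qquad F_i=z_{i-1}t_{i-1}z_it_iz_{i+1}\ \ (2\le i\le m-2),\qquad F_{m-1}=z_{m-2}t_{m-2}z_{m-1}z_m .
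\]
Label as big the outer angles and the angles $(z_i,F_i)$ and $(t_i,F_{i+1})$ for $1\le i\le m-2$.

Consider a realization on the grid of side $N$. A reflex vertex of a pseudo-triangle is interior to the triangle of the corners. It is also interior to the triangle formed by its two neighbors and the corner opposite its chain. So $z_i$ is interior to $z_{i-1}t_iz_{i+1}$, and $t_i$ is interior to $z_iz_{i+1}z_{i+2}$. Eliminating $t_i$ gives
\[
z_i=\alpha_iz_{i-1}+\beta_iz_{i+1}+\gamma_iz_{i+2}\qquad(1\le i\le m-2),
\]
with positive coefficients that add up to $1$. For the vectors $v_i=(-1)^i(z_{i+1}-z_i)$ this says
\[
v_{i+1}=s_iv_i+r_iv_{i-1},\qquad s_i=1+\beta_i/\gamma_i>1,\qquad r_i=\alpha_i/\gamma_i>0 .
\]
The numbers $a_i=|\det(v_i,v_{i+1})|$ satisfy $a_i=r_ia_{i-1}$, and they are positive integers.

The numbers $b_i=\det(v_0,v_i)/\det(v_0,v_1)$ obey the same recurrence as the $v_i$, with $b_0=0$ and $b_1=1$. So they increase, and
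\[
b_{i+1}\ge(1+r_i)\,b_{i-1}\ge2\sqrt{r_i}\,b_{i-1} .
\]
Multiplying for $i=2,\dots,m-2$ yields $b_{m-2}b_{m-1}\ge2^{m-3}\sqrt{a_{m-2}/a_1}$. All the determinants have absolute value at most $2N^2$. Thus $4N^4\ge2^{m-3}/(\sqrt2\,N)$, that is, $N\ge2^{n/10-1}$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

Pointed embeddings of plane Laman graphs need only $O(\log n)$ bits per coordinate if the reflex angles are free. They may need $\Theta(n)$ bits if those angles are prescribed. Two natural questions are not settled here.

\head{The best exponent.} The problem in \cite{haas} also asks for the smallest $k$. We have only placed it between $3/2$ and $10^6$. Our constants can be improved, but a small exponent will probably require a different construction.

\begin{open}
Does every plane Laman graph have a pointed embedding on a grid of side $n^{3/2+o(1)}$?
\end{open}

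\head{Rigid graphs.} Every generically rigid plane graph can be embedded as a pseudo-triangulation \cite{osss}. In our setting a non-pointed vertex would be matched to two faces. Its abscissa would then have to satisfy two equations of the form \eqref{eq:harm}, which the random walk does not provide.

\begin{open}
Can every generically rigid plane graph be embedded as a pseudo-triangulation on a grid of polynomial size?
\end{open}

\end{document}
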